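\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Touching pairs of simplices]{The maximum number of touching pairs
among $n$ simplices in $\mathbb R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two non-overlapping $d$-simplices in $\R^d$ touch if their intersection has
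dimension $d-1$. For every $d\ge3$ and every $n\ge C2^d$, where $C$ is an
absolute constant, we determine the largest number of touching pairs among $n$
simplices. It equals $T_r(n)+n-r$, where $r=2^{d-1}$ and $T_r(n)$ is the
number of edges of the $r$-partite Tur\'an graph. The extremal contact graph
is unique, and every extremal family lies in the cells of a binary partition
of space into $2^{d-1}$ wedges. For tetrahedra the maximum is
$\lfloor3n^2/8\rfloor+n-4$.

At $n=2^d+1$ the same formula is the conjecture that at most $2^d$ simplices
can touch pairwise, recently disproved by Grytczuk, Kisielewicz and
Przes\l awski. Thus the construction behind that conjecture is exactly optimal
once $n$ exceeds $2^d$ by a constant factor, and the order of this threshold
is best possible. We also show that for convex polytopes with at most $k$
facets, $k>d\ge3$, the maximum is $(1-2^{2-k})n^2/2+O(n)$.
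\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A \emph{packing} is a finite family of convex $d$-polytopes in $\R^d$ with
pairwise disjoint interiors. Two members \emph{touch} if their intersection
has dimension $d-1$, and the touching pairs are the edges of the \emph{contact
graph}. Let $E_d(n)$ be the largest number of touching pairs in a packing of
$n$ simplices in $\R^d$.

The classical question about this function asks for the largest $n$, denoted
$S_d$, with $E_d(n)=\binom n2$. It was raised for tetrahedra by
Bagemihl~\cite{Bag} and studied by Baston~\cite{Bas}. Zaks proved
$S_d\ge2^d$~\cite{Z81} and $S_3=8$~\cite{Z91}, and Perles~\cite{Per} proved
$S_d\le2^{d+1}$. The conjecture that Zaks's construction is optimal was
refuted by Grytczuk, Kisielewicz and Przes\l awski~\cite{GKP}, who obtained
\[
   \tfrac98\,2^d\ \le\ S_d\ <\ \tfrac{35}{23}\,2^d\qquad(d\ge4).
\]

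Here we study $E_d(n)$ for larger $n$. This is the contact number problem for
simplices. For congruent discs that problem was solved by Harborth~\cite{Har};
see~\cite{BK} for balls and~\cite{A+} for polygons in space. The answer for
simplices resembles the theorems of Brass~\cite{Bra} and Swanepoel~\cite{Swa}
on unit distances in even dimensions $d\ge4$. We know of no earlier
determination of $E_d(n)$ for large $n$, even asymptotically for $d=3$.

\subsection*{The exact maximum}
The \emph{join} of vertex-disjoint graphs is obtained by adding all edges
between different graphs. For $n\ge r$ let $J_r(n)$ be the join of $r$ paths
with $n$ vertices in total, whose orders differ by at most one. It has
$T_r(n)+n-r$ edges, where $T_r(n)$ is the number of edges of the balanced
complete $r$-partite graph on $n$ vertices.

\begin{introthm}\label{thm:A}
There is an absolute constant $C$ such that for all $d\ge3$ and $n\ge C2^d$,
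\begin{equation}\label{eq:main}
   E_d(n)=T_r(n)+n-r,\qquad r=2^{d-1}.
\end{equation}
Every packing attaining this number has contact graph $J_r(n)$. Moreover, its
$r$ paths lie in the $r$ cells of a binary space partition of depth $d-1$, and
each simplex has a facet in every facet of its cell.
\end{introthm}

In a binary space partition of depth $j$, space is cut by a hyperplane, each
half is cut by a hyperplane of its own, and so on for $j$ rounds. The proof
gives $C=10^{14}$, a value we have not tried to reduce. What matters is that
$C$ does not depend on $d$.

\subsection*{The threshold}
The graph $J_r(2^d)$ is complete, and $J_r(2^d+1)$ lacks one edge. Hence the
case $n=2^d+1$ of~\eqref{eq:main} is equivalent to the conjecture $S_d=2^d$.
The counterexample of~\cite{GKP} therefore shows that the range in
Theorem~\ref{thm:A} is optimal up to the value of $C$. A little more is true.

\begin{introthm}\label{thm:B}
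Let $d\ge4$ and $r=2^{d-1}$. Then $E_d(n)>T_r(n)+n-r$ whenever
$2^d<n\le\frac32\,2^d-3$.
\end{introthm}

We do not determine $S_d$, and we do not improve the bounds on it.
Theorem~\ref{thm:A} says that no construction can beat the extension of
Zaks's family outside the window $2^d<n<C2^d$.

\subsection*{Polytopes with few facets}
Arbitrarily many convex polytopes in $\R^3$ can touch pairwise~\cite{Tie,Bes}.
If the number of facets is bounded, the largest limiting density of contacts
depends only on that bound. Let $E_{d,k}(n)$ be the largest number of touching
pairs in a packing of $n$ polytopes in $\R^d$ with at most $k$ facets each.

\begin{introthm}\label{thm:C}
Let $k>d\ge3$, $r=2^{k-2}$ and $D=k\binom{k-1}d-k$. For every $n\ge r$,
\[
   T_r(n)+n-r\ \le\ E_{d,k}(n)\ \le\
   \Bigl(1-\frac1r\Bigr)\frac{n^2}2+\frac{(3+D)n}2 .
\]
In particular $E_{d,k}(n)=(1-2^{2-k})n^2/2+O(n)$ for fixed $k$.
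\end{introthm}

For simplices $D=0$, and for a complete contact graph the upper bound reduces
to Perles's inequality $n\le2^{d+1}$.

The constructions use Zaks's lifting and doubling~\cite{Z81}, in the form
given in~\cite[Sect.~4]{GKP}. The upper bounds start from the encoding of
simplices by subcubes used in~\cite{Per,KP}, and we adapt the exchange lemma
of~\cite[Sect.~6]{GKP}. In our setting the subcubes overlap. The main new
steps are to recover the wedges from the local variance of the covering
multiplicity, and to compare the volume available to each wedge with its
number of contacts. Both steps are local, which is why $C$ is absolute.

\subsection*{Organisation}
Section~\ref{sec:codes} introduces the codes and proves the upper bound of
Theorem~\ref{thm:C}. Section~\ref{sec:chains} gives the constructions, which
complete the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.
Section~\ref{sec:upper} proves a sharp inequality for codes, from which
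Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proofA}.
Section~\ref{sec:open} lists open problems.

\section{Codes of packings}\label{sec:codes}
\subsection{Words, conflicts and cylinders}
Each \emph{position} carries two opposite \emph{literals} $y$ and $\bar y$. A
\emph{word} is a finite set of literals at distinct positions, and its
\emph{weight} is its size. Two words \emph{conflict} at a position if they
contain opposite literals there. They are \emph{compatible} if they have no
conflict, and \emph{adjacent} if they have exactly one.

A \emph{$k$-code}, $k\ge2$, is a finite set $V$ of words of weight $k$; we
always write $r=2^{k-2}$. Let $G(V)$ be its adjacency graph. Two distinct words
of $V$ that are not adjacent \emph{miss} each other. We write $m(v)$ for the
number of words missed by $v$, and $\bar e(V)=\frac12\sum_vm(v)$.

Consider the discrete cube whose points are the choices of one literal at each
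position used by $V$. The \emph{cylinder} $[u]$ of a word $u$ is the set of
points containing $u$. We scale the uniform measure $\vol$ so that the cube has
volume $2^k=4r$. Then $\vol[v]=1$ for $v\in V$, and
\begin{equation}\label{eq:overlap}
   \vol([u]\cap[v])=2^{-|u\setminus v|}\qquad\text{for compatible }u,v\in V.
\end{equation}
Let $Z(x)$ be the number of words $v\in V$ with $x\in[v]$.

\begin{lemma}\label{lem:moment}
Let $V$ be a $k$-code of size $n$ in which every word shares $k-1$ literals
with at most $D$ other words. Then
\[
   \bar e(V)\ \ge\ \frac{n^2}{2r}-\frac{(4+D)n}2 .
\]
\end{lemma}

\begin{proof}
We have $\int Z=n$, and distinct compatible words miss each other. The
Cauchy--Schwarz inequality and~\eqref{eq:overlap} give
$n^2/(4r)\le\int Z^2\le n+\frac14\cdot2\bar e(V)+\frac14Dn$.
\end{proof}

\subsection{Clusters}
For a word $c$ of weight $k-2$, the \emph{cluster} with \emph{core} $c$ is the
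set of all words of $V$ containing $c$. The two remaining literals of such a
word are its \emph{outer} literals.

\begin{definition}
A $k$-code $V$ is \emph{admissible} if no two of its words share $k-1$
literals and every cluster induces a forest in $G(V)$.
\end{definition}

In a cluster of an admissible code no outer literal occurs twice. So each
position outside the core is used by at most two words of the cluster, and two
such words conflict there. In particular, a cluster of size $s$ induces a
disjoint union of paths, and each of its words misses at least $s-3$ of the
others.

\subsection{From polytopes to codes}
Let $\cF$ be a packing in $\R^d$ of polytopes with at most $k$ facets. Take the
facet hyperplanes of its members as positions, and the closed half-spaces
bounded by them as literals. The word $w(P)$ of $P\in\cF$ consists of the
half-spaces that define the facets of $P$ and contain $P$. If there are fewer
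than $k$ of them, we add literals at new positions, used by no other word, to
reach weight $k$. The map $w$ is injective, since $w(P)$ determines $P$.

\begin{lemma}\label{lem:coding}
The $k$-code $w(\cF)$ has the following properties.
\begin{enumerate}[(i)]
\item If $P$ and $Q$ touch, then $w(P)$ and $w(Q)$ are adjacent.
\item Any $k-1$ literals lie together in at most $\binom{k-1}d$ words.
\item If $k=d+1$, then $w(\cF)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A hyperplane separating $P$ from $Q$ contains $P\cap Q$, and hence a facet
of each. This is a conflict. Two conflicts would confine $P\cap Q$ to a flat of
dimension at most $d-2$.

(ii) Suppose that the literals lie in at least two words. Then they are all
half-spaces; let $R$ be their intersection. No member $P$ in question equals
$R$, as it would overlap the others. So $P=R\cap\{f\ge0\}$ for a nonconstant
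affine function $f$. Since $P$ is bounded and has interior points, $R$ contains
no line, and $f$ has a positive maximum on $R$, attained at a vertex of $R$.
Near this vertex $P$ coincides with $R$. Different members therefore give
different vertices, and $R$ has at most $\binom{k-1}d$ vertices.

(iii) The first condition follows from (ii). Consider a nonempty cluster. The
$d-1$ half-spaces of its core define a wedge, and their boundaries meet in a
line $\Lambda$. Each simplex of the cluster meets $\Lambda$ in one of its
edges, and it coincides with the wedge near every inner point of that edge.
These edges are thus non-overlapping segments of $\Lambda$. The hyperplane of
an outer literal meets $\Lambda$ in a single point, an end of the segment.
Hence adjacent words have consecutive segments, and there is no cycle.
\end{proof}

By Lemma~\ref{lem:coding}(ii), Lemma~\ref{lem:moment} applies to $w(\cF)$ with
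$D=k\binom{k-1}d-k$. By (i), a packing of $n$ polytopes has at most
$\binom n2-\bar e(w(\cF))$ touching pairs. This proves the upper bound of
Theorem~\ref{thm:C}.

\section{Chains and doubling}\label{sec:chains}
Call a packing \emph{based} if all its members lie on one side of a hyperplane
$H$, each has a facet in $H$ (its \emph{base}), and some line in $H$ meets the
relative interior of every base. In~\cite{GKP} such families are called based
and pierced. A \emph{contact point} of a touching pair $P,Q$ is a point in the
relative interior of $P\cap Q$. A packing \emph{realises} a graph if that graph
is a spanning subgraph of its contact graph.

\begin{lemma}[Two chains]\label{lem:two}
The join of any two paths is realised by a based packing of tetrahedra in
$\R^3$.
\end{lemma}

\begin{proof}
Choose $-2=a_0<\dots<a_s=-1$ and $1=b_0<\dots<b_{s'}=2$. In coordinates
$(x,y,z)$ put
\begin{align*}
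  P_i&=\conv\{(a_{i-1},0,0),\ (a_i,0,0),\ (3,0,1),\ (0,-1,0)\},\\
  Q_j&=\conv\{(b_{j-1},0,0),\ (b_j,0,0),\ (-3,0,1),\ (0,1,0)\}.
\end{align*}
The $P_i$ triangulate a tetrahedron in $\{y\le0\}$, and consecutive ones share
a facet. The same holds for the $Q_j$ in $\{y\ge0\}$. Let $a$ and $b$ be the
midpoints of $[a_{i-1},a_i]$ and $[b_{j-1},b_j]$. The open segment from
$(a,0,0)$ to $(3,0,1)$ crosses the open segment from $(b,0,0)$ to $(-3,0,1)$.
These segments lie in the relative interiors of the facets of $P_i$ and $Q_j$
in $\{y=0\}$, so $P_i$ touches $Q_j$.

All the tetrahedra lie in $\{z\ge0\}$ and have bases in $\{z=0\}$. For small
$\gamma>0$ the points $(a,\gamma a,0)$ and $(b,\gamma b,0)$ are in the relative
interiors of the bases of $P_i$ and $Q_j$. So the line $y=\gamma x$, $z=0$ has
the required property.
\end{proof}

Parts (i) and (ii) of the next lemma are Zaks's doubling and lifting, and our
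proof of them follows~\cite[Lemmas~4.2 and~4.3]{GKP}. Part (iii) allows the
doubling to be repeated in a fixed dimension.

\begin{lemma}[Doubling]\label{lem:double}
Let $d\ge3$, and let $\cF$ and $\cF'$ be based packings in $\R^d$ of polytopes
with at most $k$ facets. Then the join of their contact graphs is realised by
\begin{enumerate}[(i)]
\item a packing in $\R^d$ of polytopes with at most $k$ facets;
\item a based packing in $\R^{d+1}$ of polytopes with at most $k+1$ facets;
\item a based packing in $\R^d$ of polytopes with at most $k+1$ facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(x,y,w,z)$ with $w\in\R^{d-3}$. After affine maps, both
packings lie in $\{z\ge0\}$, and for each member $P$ some point $(a_P,0,0,0)$
lies in the relative interior of its base, which is contained in $\{z=0\}$.
Fix $c>2\max|a_P|$.

Choose one contact point for every touching pair of $\cF$ and of $\cF'$. These
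points have $z>0$, because $\{z=0\}$ separates no such pair. Apply a shear
$y\mapsto y+Mz$ to $\cF$ and $y\mapsto y-Mz$ to $\cF'$, with $M$ large. The
bases do not move, and now the chosen points have $y>0$ in $\cF$ and $y<0$ in
$\cF'$. Put
\[
   \alpha(x,y,w,z)=(x,Ly,w,z),\qquad \alpha'(x,y,w,z)=(Ly,x,w,-z),
\]
where $L$ is so large that $(a_P,u/L,0,0)$ lies in the relative interior of the
base of $P$ for all $P$ and all $|u|\le2c$.

(i) The family $\cG=\alpha(\cF)\cup\alpha'(\cF')$ is a packing. For $P\in\cF$
and $Q\in\cF'$, the point $(a_P,a_Q,0,0)$ lies in the relative interiors of the
bases of $\alpha(P)$ and $\alpha'(Q)$. So these polytopes touch, and this is a
contact point.

(ii) For small $\gamma>0$ consider the line
\[
   \ell(u)=\bigl(u,\ u-c,\ 0,\ \gamma(c/2-u)\bigr).
\]
The points $\alpha^{-1}\ell(a_P)$ and $\alpha'^{-1}\ell(c+a_Q)$ lie slightly
above relative interior points of the bases of $P$ and $Q$. Hence $\ell$ meets
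the interior of every member of $\cG$. Form pyramids in $\R^{d+1}$ over the
members of $\cG$ with a common apex. Their interiors are disjoint, pyramids
over touching members touch, and $\ell$ shows that the packing is based.

(iii) The affine function $f=y-x+c$ vanishes on $\ell$ and is positive at the
points $(a_P,a_Q,0,0)$. At the image of a chosen contact point it equals
$Ly-x+c$ for $\cF$ and $x-Ly+c$ for $\cF'$, and both are positive for large
$L$. Intersect every member of $\cG$ with $\{f\ge0\}$. All contacts survive.
Every member acquires a facet in $\{f=0\}$ whose relative interior meets
$\ell$.
\end{proof}

\begin{proposition}\label{prop:paths}
Let $k>d\ge3$. The join of any $2^{k-3}$ paths is realised by a based packing
in $\R^d$ of polytopes with at most $k$ facets. The join of any $2^{k-2}$ paths
is realised by a packing of such polytopes.
\end{proposition}

\begin{proof}
For $(d,k)=(3,4)$ the first claim is Lemma~\ref{lem:two}. Parts (ii) and (iii)
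of Lemma~\ref{lem:double} carry it from $(d,k)$ to $(d+1,k+1)$ and to
$(d,k+1)$. Part (i) then gives the second claim.
\end{proof}

Applied to $J_r(n)$, this proves the lower bound of Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $n=2r+1+x$ with $0\le x\le r-4$. The graph $J_r(n)$ has $x+1$ paths of
order three, so it has $x+1$ non-adjacent pairs.

Take $2^{d-3}$ based packings of simplices in $\R^4$. Let the first be the
family of nine pairwise touching simplices from~\cite[Sect.~3]{GKP}. By
Proposition~\ref{prop:paths}, each of the others can be chosen to realise a
join of four paths. Let $x$ of these $r-4$ paths have order three, and the rest
order two. Combine the packings in pairs by Lemma~\ref{lem:double}(ii) for
$d-4$ rounds, and combine the last two by Lemma~\ref{lem:double}(i). The result
is a packing of $9+2(r-4)+x=n$ simplices in $\R^d$ with at most $x$
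non-touching pairs.
\end{proof}

\section{The upper bound for admissible codes}\label{sec:upper}
Throughout this section $t\ge10^{14}$ is an integer, and
\[
   \theta=\frac{t(t+3)}2,\qquad \Phi(V)=t|V|-\bar e(V).
\]
A cluster is \emph{perfect} if it induces a single path of order $t+1$ or
$t+2$. A cluster $K$ of size $s\ge1$ in an admissible code has at most $s-1$
edges, so
\begin{equation}\label{eq:cluster}
   \Phi(K)\ \le\ ts-\binom{s-1}2
   \ =\ \theta-\frac{(s-t-1)(s-t-2)}2\ \le\ \theta ,
\end{equation}
and $\Phi(K)=\theta$ exactly when $K$ is perfect.

\begin{theorem}\label{thm:codes}
Every admissible $k$-code $V$ satisfies $\Phi(V)\le r\theta$. If equality
holds, then $V$ is the disjoint union of $r$ perfect clusters, words from
different clusters are adjacent, and every two of the cores conflict exactly
once.
\end{theorem}

We shall distribute the volume of the cube among the words, and show that it
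covers their contributions to $\Phi$.

\subsection{Exchange}
Let $N_2$ be the $2$-code $\{\{y_{i-1},\bar y_i\}:1\le i\le t+1\}$, where
$y_0,\dots,y_{t+1}$ are at distinct positions. To obtain $N_{j+1}$, take two
copies of $N_j$ on disjoint sets of positions and a new literal $x$; add $x$ to
the words of one copy and $\bar x$ to those of the other. Then $N_j$ is an
admissible $j$-code and $\Phi(N_j)=2^{j-2}\theta$.

By Lemma~\ref{lem:moment}, the integer $\Phi$ is bounded above on admissible
$k$-codes. \emph{For the rest of this section, $V$ is an admissible $k$-code
that maximises $\Phi$.} Comparing $V$ with $N_k$ and with $V\setminus\{v\}$
gives
\begin{equation}\label{eq:degree}
   \Phi(V)\ge r\theta,\qquad m(v)\le t\quad(v\in V).
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $v\in V$ and $I\subseteq v$ with $|I|=j\ge2$. Let $X$ consist of $v$, the
words missed by $v$, and the words that conflict with $I$. Then
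$|X|\ge2^{j-3}(t+3)$.
\end{lemma}

\begin{proof}
Deleting $X$ lowers $\Phi$ by at most $t|X|$. Place $N_j$ on new positions and
add the words $(v\setminus I)\cup w$, $w\in N_j$. Each remaining old word
conflicts exactly once with $v\setminus I$. So it is adjacent to every new
word, and shares at most $k-j-1\le k-3$ literals with it. The new code is
therefore admissible, and the added words raise $\Phi$ by $2^{j-2}\theta$.
Maximality gives $t|X|\ge2^{j-2}\theta$.
\end{proof}

Call a cluster \emph{large} if it has at least $0.99t$ words, and call a word
\emph{free} if it lies in no large cluster. Two clusters with different cores
have at most one common word. If both were large, such a word would miss at
least $2(0.99t-3)>t$ words. Hence the large clusters are pairwise disjoint.

\begin{lemma}\label{lem:perfect}
Let $K$ be a perfect cluster with core $c$.
\begin{enumerate}[(i)]
\item Every word of $V\setminus K$ compatible with $c$ misses at least $|K|-12$
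words of $K$.
\item The core of every other perfect cluster conflicts with $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|K|$, and write the words of $K$ as $u_i=c\cup\{y_{i-1},\bar y_i\}$,
$1\le i\le s$. We first show that every $w\in V$ uses at most $12$ of the
positions of $y_0,\dots,y_s$.

Each $u_i$ misses at least $s-3\ge t-2$ words of $K$. By~\eqref{eq:degree},
there are at most $2s$ non-adjacent pairs between $K$ and $V\setminus K$. Call
a word \emph{regular} if it is adjacent to all words of $K$. At most $3s$ words
of $V$ are not regular, including those of $K$.

Suppose that a regular word contains $\bar y_i$, where $1\le i\le s-1$. It
conflicts with $u_{i+1}$ there, so it is compatible with $c$. Since it must
conflict with $u_i$, it contains $\bar y_{i-1}$. By induction it contains all of
$\bar y_0,\dots,\bar y_i$.

Now suppose that $w$ contains six of the literals $y_0,\dots,y_{s-1}$. Let
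$y_p$ be the first of them, and let $I$ consist of the other five. A regular
word that conflicts with $I$ also contains $\bar y_p$, so it misses $w$. The
set $X$ of Lemma~\ref{lem:exchange} thus has at most $1+t+3s\le4t+7$ elements,
whereas that lemma requires $4t+12$. So $w$ contains at most five of
$y_0,\dots,y_{s-1}$, and by symmetry at most five of $\bar y_1,\dots,\bar y_s$.
Allowing for $y_s$ and $\bar y_0$ gives the bound $12$.

A literal at one of these positions conflicts with at most one word of $K$,
and (i) follows. Since $3(s-12)>2s$, at most two words outside $K$ are
compatible with $c$.

Let $K'$ be another perfect cluster. As $c$ is part of a word of $V$, it uses
at most $12$ of the outer positions of $K'$. If the two cores were compatible,
at least $t-11$ words of $K'$ would be compatible with $c$. This contradiction
proves (ii).
\end{proof}

\subsection{Shares and demands}
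Define the \emph{share} and the \emph{demand} of $v\in V$ by
\[
   \sigma(v)=\frac\theta4\int_{[v]}\frac1Z,\qquad
   \delta(v)=t-\frac{m(v)}2 .
\]
For a large cluster $K$ with core $c$ put
$\beta(K)=\frac\theta4\vol\{x\in[c]:Z(x)=0\}$ if $K$ is perfect, and
$\beta(K)=0$ otherwise. The integrals in the shares add up to the volume of
$\{Z>0\}$, and the cylinders of the cores of perfect clusters are disjoint by
Lemma~\ref{lem:perfect}(ii). Therefore
\begin{equation}\label{eq:budget}
   \sum_{v\in V}\delta(v)=\Phi(V),\qquad
   \sum_{v\in V}\sigma(v)+\sum_{K\text{ large}}\beta(K)\ \le\ r\theta .
\end{equation}

\begin{proposition}\label{prop:large}
Every large cluster $K$ satisfies
$\beta(K)+\sum_{v\in K}\sigma(v)\ge\sum_{v\in K}\delta(v)$. If equality holds,
then $K$ is perfect and all its words are adjacent to all words outside $K$.
\end{proposition}

\begin{proof}
Let $c$ be the core. Put $R=[c]$ if $K$ is perfect, and
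$R=\bigcup_{v\in K}[v]$ otherwise. For $w\notin K$ let $m_K(w)$ be the number
of words of $K$ missed by $w$, and let
$\lambda(w)=\frac\theta4\int_{R\cap[w]}1/Z$. Then
\begin{equation}\label{eq:balance}
   \beta(K)+\sum_{v\in K}\bigl(\sigma(v)-\delta(v)\bigr)
   =\Bigl(\frac\theta4\vol R-\Phi(K)\Bigr)
    +\sum_{w\notin K}\Bigl(\frac{m_K(w)}2-\lambda(w)\Bigr).
\end{equation}

If $K$ is perfect, the first term on the right is zero. Otherwise
$\Phi(K)\le\theta-1$ by~\eqref{eq:cluster}. We can choose greedily at least
$|K|/3$ words of $K$ with pairwise disjoint outer positions, so
\[
   \frac\theta4\vol R\ \ge\ \theta\bigl(1-(3/4)^{0.33t}\bigr)\ >\ \theta-1,
\]
and the first term is positive. It remains to prove that
\begin{equation}\label{eq:loss}
   \lambda(w)\le0.46\,m_K(w)\qquad(w\notin K).
\end{equation}

We may assume that $[w]$ meets $R$. Then $w$ is compatible with $c$, and
$m_K(w)\ge1$; for perfect $K$ this is Lemma~\ref{lem:perfect}(i). Let
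$j=|w\setminus c|$. We have $j\ge3$ because $w\notin K$, and
$\vol([c]\cap[w])=2^{2-j}$. If $j\ge\sqrt t$, then
$\lambda(w)\le\theta2^{-j}<0.46$.

Let $j<\sqrt t$. Let $K'$ consist of the words of $K$ whose outer positions are
not used by $w$, and put $p=|K'|$. These words are compatible with $w$, so
\[
   m_K(w)\ \ge\ p\ \ge\ |K|-2j\ \ge\ 0.98t .
\]
For a uniformly random point of $[c]\cap[w]$, let $Y$ be the number of words of
$K'\cup\{w\}$ whose cylinders contain it. Thus $1\le Y\le Z$. Each word of $K'$
contributes with probability $1/4$, and every two of these events are
independent or disjoint. So $Y$ has mean $\mu=1+p/4$ and variance at most
$3p/16$. The identity
\[
   \frac1Y=\frac1\mu-\frac{Y-\mu}{\mu^2}+\frac{(Y-\mu)^2}{\mu^2Y}
\]
gives $\Ex(1/Y)\le4/p+3/p$. Hence
\[
   \lambda(w)\ \le\ \frac\theta4\cdot\frac12\cdot\frac7p
   \ =\ \frac{7t(t+3)}{16p}\ \le\ 0.46\,p ,
\]
which proves~\eqref{eq:loss}.
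\end{proof}

\subsection{Balanced words}
Put $\eta=10^{-4}$ and $\varepsilon=\eta^2/40$. Two words $u,v\in V$ are
\emph{close} if they are compatible and $|u\setminus v|=2$. A word $v$ is
\emph{balanced} if
\begin{enumerate}[(a)]
\item at least $(1-\eta)t$ words are close to $v$, and
\item for every literal $y$ at a position not used by $v$, the numbers of words
close to $v$ that contain $y$ and that contain $\bar y$ differ by at most
$\eta t$.
\end{enumerate}
By~\eqref{eq:degree} and (a), all but at most $\eta t$ of the other words
compatible with a balanced word are close to it.

\begin{lemma}\label{lem:surplus}
Every word satisfies $\sigma(v)\ge\delta(v)-1$. If $v$ is not balanced, then
$\sigma(v)>\delta(v)+\varepsilon t$.
\end{lemma}

\begin{proof}
Let $m=m(v)$, and let $a$ be the number of words close to $v$. Take
expectations over a uniformly random point of $[v]$. On this cylinder
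$1\le Z\le t+1$. By~\eqref{eq:overlap} and admissibility,
$\Ex Z\le1+a/4+(m-a)/8$. Since $2\theta\ge(t+1)^2$, we have
\[
   \frac\theta{4Z}\ \ge\ \frac{(t+1)^2}{8Z}
   \ =\ t+1-2Z+\frac{(t+1-4Z)^2}{8Z}.
\]
Consequently
\begin{equation}\label{eq:surplus}
   \sigma(v)-\delta(v)\ \ge\ -1+\frac{m-a}4+\frac{\Ex(t+1-4Z)^2}{8(t+1)} .
\end{equation}
This proves the first claim. It also proves the second if $m-a\ge\eta t/4$, so
assume that $m-a<\eta t/4$.

If (a) fails, then $\Ex(t+1-4Z)\ge t-3-a-\eta t/8\ge\eta t/2$. If (b) fails at
$y$, compare the conditional means of $4Z$ given $y$ and given $\bar y$. A
close word contributes $2$ to their difference if it contains $y$, $-2$ if it
contains $\bar y$, and $0$ otherwise. Every other missed word contributes at
most $1$ in absolute value. So the two means differ by at least $\eta t$, and
the variance of $4Z$ is at least $(\eta t/2)^2$.

In both cases $\Ex(t+1-4Z)^2\ge\eta^2t^2/4$, and the right side
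of~\eqref{eq:surplus} is at least $\eta^2t^2/(32(t+1))-1>\varepsilon t$.
\end{proof}

The next lemma shows that large clusters are forced wherever most words are
balanced.

\begin{lemma}[Local structure]\label{lem:structure}
If at least $(1-2\eta)t$ balanced words are close to $v$, then $v$ lies in a
large cluster.
\end{lemma}

\begin{proof}
Let $B$ be the set of balanced words close to $v$. For $u\in B$ put
$M_u=v\setminus u$ and $A_u=u\setminus v$. Both sets have two elements. The
positions of $M_u$ are not used by $u$, and those of $A_u$ are not used by $v$.

\emph{Few literals of $v$ are often reversed near $v$.} Call a literal $a\in v$
\emph{active} if at least $\eta t$ words $w\in V$ satisfy $\bar a\in w$ and
$|v\setminus w|\le4$. Let $q$ be the number of active literals. For each of
them choose a set $X_a$ of exactly $p=\lceil\eta t\rceil$ such words. A word of
$X_a$ lacks at most three literals of $v$ other than $a$, and it lies in at
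most four of these sets.

Count the quadruples $(a,w,a',w')$ with $a\ne a'$, $w\in X_a$, $w'\in X_{a'}$,
$a'\in w$ and $a\in w'$. There are at least $q(q-1)p^2-6qp^2$ of them. In each,
$w$ and $w'$ conflict twice, so they miss each other. By~\eqref{eq:degree}
there are at most $qp\cdot4t$ quadruples. Hence
\begin{equation}\label{eq:active}
   q\le7+4/\eta .
\end{equation}

\emph{No literal $y$ lies in $A_u$ for more than $12\eta t$ words $u\in B$.}
Suppose otherwise. Each of these words covers half of $[v\cup\{y\}]$, so there
is a set $F$ of more than $6\eta t$ of them whose cylinders have a common
point. The pairs $M_u$, $u\in F$, are distinct, since two words with the same
pair would share $k-1$ literals. They form a graph with $|F|$ edges on the
literals of $v$. This graph has at least $\sqrt{|F|}$ non-isolated vertices, and
at most four of them have degree greater than $|F|/2$.

Let $a$ be any other non-isolated vertex, and choose $u\in F$ with $a\in M_u$.
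More than $3\eta t$ words of $F$ contain $a$. They are compatible with the
balanced word $u$, so more than $2\eta t$ of them are close to $u$. By (b), more
than $\eta t$ words $w$ close to $u$ contain $\bar a$. These satisfy
$|v\setminus w|\le4$, so $a$ is active. Thus $q\ge\sqrt{6\eta t}-4>10^5$,
contrary to~\eqref{eq:active}.

\emph{The cluster.} Fix $u\in B$. By the previous step, at most $48\eta t$
words of $B$ use a position of $A_u$. Every other $u'\in B$ is compatible with
$u$, and
\[
   |u'\setminus u|=2+|M_u\setminus M_{u'}| .
\]
All but at most $\eta t$ of these words are close to $u$, and so have
$M_{u'}=M_u$. The cluster with core $v\setminus M_u$ therefore contains $v$ and
at least $(1-51\eta)t>0.99t$ words.
\end{proof}

\subsection{Free words}
\begin{proposition}\label{prop:free}
If $V$ has a free word, then
$\sum_{v\text{ free}}\bigl(\sigma(v)-\delta(v)\bigr)>0$.
\end{proposition}

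\begin{proof}
Let $v$ be free and balanced. We claim that every word $u$ close to $v$ is
free. Suppose that $u$ lies in a large cluster $K$ with core $c$. Then $v$ is
compatible with $c$ and $v\notin K$, so $j=|v\setminus c|$ is $3$ or $4$. For
all but at most eight words $u'\in K$, the outer positions of $u'$ are not used
by $v$. Such a word is compatible with $v$ but not close to it, since
$|v\setminus u'|=j$. There are at least $0.99t-8>\eta t$ of them, which is
impossible for a balanced $v$.

By the claim, (a) and Lemma~\ref{lem:structure}, every balanced free word is
close to at least $\eta t$ unbalanced free words. Start with the amounts
$\sigma(v)-\delta(v)$, and let each unbalanced free word give $\varepsilon$ to
every balanced free word close to it. By Lemma~\ref{lem:surplus}
and~\eqref{eq:degree}, the givers keep a positive amount. Each balanced free
word ends with at least $\varepsilon\eta t-1>0$.
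\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
For a maximising code $V$, Propositions~\ref{prop:large} and~\ref{prop:free}
together with~\eqref{eq:degree} and~\eqref{eq:budget} give
\[
   r\theta\ \le\ \Phi(V)=\sum_v\delta(v)\ \le\
   \sum_v\sigma(v)+\sum_K\beta(K)\ \le\ r\theta .
\]
So the maximum of $\Phi$ is $r\theta$, and equality holds throughout for every
code attaining it. Such a code has no free words, all its large clusters are
perfect, and words from different large clusters are adjacent. Each of these
clusters contributes $\theta$ to $\Phi$, so there are $r$ of them. Two of their
cores conflict by Lemma~\ref{lem:perfect}(ii), and they conflict only once
because they are contained in adjacent words.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:A}}{Theorem 1}}
\label{sec:proofA}
Let $k=d+1$, so that $r=2^{d-1}$. Let $n\ge10^{14}\,2^d$, and put
$t=\lfloor n/r\rfloor-1\ge10^{14}$. The paths of $J_r(n)$ have order $t+1$ or
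$t+2$. By the computation in~\eqref{eq:cluster}, this graph has exactly
$tn-r\theta$ non-adjacent pairs. It is realised by simplices in $\R^d$, by
Proposition~\ref{prop:paths}.

Let $\cF$ be any packing of $n$ simplices in $\R^d$, and let $V=w(\cF)$. By
Lemma~\ref{lem:coding}, the code $V$ is admissible and the contact graph is a
subgraph of $G(V)$. Theorem~\ref{thm:codes} gives $\bar e(V)\ge tn-r\theta$,
which proves~\eqref{eq:main}.

Suppose that $\cF$ attains the maximum. Then its contact graph equals $G(V)$
and $\Phi(V)=r\theta$. By Theorem~\ref{thm:codes} this graph is the join of $r$
paths of order $t+1$ or $t+2$, that is, $J_r(n)$. The cores are $2^{d-1}$ words
of weight $d-1$, every two of which conflict exactly once. By the splitting
lemma of Sloan, Sz\"or\'enyi and Tur\'an~\cite{SST}, in the form proved
in~\cite[Lemma~5.3]{GKP}, such words are the root-to-leaf paths of a complete
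binary tree of depth $d-1$ whose internal nodes carry distinct positions. Here
the positions are hyperplanes, so the tree is a binary space partition. Its
cells are the wedges defined by the cores. Each simplex lies in the wedge of
its core and has a facet in each of the $d-1$ facets of that wedge.\qed

\section{Open problems}\label{sec:open}
\begin{enumerate}[1.]
\item Find the least constant $C$ for which~\eqref{eq:main} holds whenever
$n\ge C2^d$. Theorem~\ref{thm:B} gives $C\ge\frac32$. Is $C=\frac32$ enough?
\item Is $E_3(n)=\lfloor3n^2/8\rfloor+n-4$ for every $n\ge4$? The case $n=9$ is
Zaks's theorem~\cite{Z91}.
\item Determine the linear term of $E_{d,k}(n)$ for $k\ge d+2$. The code of such
a packing need not be admissible, so Theorem~\ref{thm:codes} does not apply.
\end{enumerate}

\end{document}
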